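\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\gen}{\mathfrak g}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gal}{\operatorname{Gal}}

\title{Galois towers of algebraic curves with bounded $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cX_0\leftarrow\cX_1\leftarrow\cdots$ be a Galois tower of algebraic curves over a finite field $\F_q$ of characteristic $p$. If the Galois groups are $p$-groups, the $p$-ranks $\gamma(\cX_n)$ are given by the Deuring--Shafarevich formula, but no such formula exists for other groups. We determine all Galois towers of $p$-rank zero, with no assumption on the groups or on the ramification. After a cyclic cover of degree dividing $q-1$, they are the towers of $p$-power degree over a curve of $p$-rank zero which are totally ramified at one rational point and unramified elsewhere. In particular, none of them is tame. In every other Galois tower $\gamma(\cX_n)$ tends to infinity, with one possible exception which we leave open: eventual $p$-rank $1$ and class number divisible by $p$. The exception does not occur in asymptotically optimal towers, and in optimal towers of degree prime to $p$ the $p$-rank grows at least like the square root of the genus.
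\end{abstract}

\maketitle

\noindent{\em Keywords}: algebraic curve, finite field, tower of function fields, $p$-rank, Galois cover.

\medskip
\noindent{\em Subject classifications}: 11G20, 14H05, 14H30, 14H37.

\section{Introduction}

The asymptotic theory of curves over a fixed finite field $\F_q$ took shape in the early 1980s. Ihara \cite{Ih} and Tsfasman, Vl\u adu\c t and Zink \cite{TVZ} found sequences of modular and Shimura curves, over fields of square order, for which the ratio between the number of rational points and the genus tends to $\sqrt q-1$. Vl\u adu\c t and Drinfeld \cite{VD} proved that no sequence of growing genus does better. Most of the known sequences with many points are towers, and several are Galois over their first member. This is the case for the principal congruence towers of modular curves, for Serre's class field towers \cite{Se}, and for the towers used by Stichtenoth \cite{St} to construct transitive codes.

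In characteristic $p$, a further invariant of a curve $\cX$ is its $p$-rank $\gamma(\cX)$. Bassa and Beelen \cite{BB} computed it in several good towers. Cascudo, Cramer and Xing \cite{CCX} showed that towers with little torsion in their Jacobians are useful for secret sharing and for multiplication algorithms. Anbar, Stichtenoth and Tutdere \cite{AST} constructed curves of large genus which have many points, many automorphisms and small $p$-rank at the same time. This leads to the following question.

\begin{center}
\emph{Which Galois towers have $p$-rank zero, and which have bounded $p$-rank?}
\end{center}

For $p$-groups, the Deuring--Shafarevich formula expresses the $p$-rank of a cover through that of the base and the ramification. For other groups these data do not determine the $p$-rank. The results of Raynaud \cite{Ra}, Bouw \cite{Bo} and Tamagawa \cite{Ta} deal with abelian covers of degree prime to $p$ which are in some sense general, or with averages over such covers, and they do not apply to a prescribed tower. We know of no earlier result which excludes even an infinite unramified Galois tower of curves of $p$-rank zero.

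The question can also be read as one on automorphism groups. Nakajima \cite{Na} bounded the order of a $p$-group of automorphisms in terms of $\gamma(\cX)\ge2$. Giulietti, Korchm\'aros and Timpanella \cite{GKT} gave a bound of order $\gamma(\cX)^4$, for $\gamma(\cX)>0$, on groups having a point whose wild inertia group has rational quotient and whose orbit has at least three elements. Neither bound restricts a tame group acting on a curve of genus at least $2$, and tame groups are the main difficulty here.

By a \emph{Galois tower} over $\F_q$ we mean a sequence $\cX_0\leftarrow\cX_1\leftarrow\cdots$ of (projective, geometrically irreducible, non-singular) curves and finite morphisms over $\F_q$ such that every extension $\F_q(\cX_n)|\F_q(\cX_0)$ is Galois, and the orders of the Galois groups $G_n$ tend to infinity. The branch locus may grow with $n$. The tower is \emph{optimal} if $\gen(\cX_n)\to\infty$ and $|\cX_n(\F_q)|/\gen(\cX_n)\to\sqrt q-1$, where $\gen$ denotes the genus. We call a curve over $\F_q$ \emph{anomalous} if its $p$-rank is $1$ and its class number is divisible by $p$. Our main result is the following.

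\begin{theorem}\label{main}
Let $(\cX_n)$ be a Galois tower over $\F_q$, and let $S_n$ be a Sylow $p$-subgroup of $G_n$. Consider the condition
\begin{itemize}
\item[$(*)$] for every $n$, the group $G_n$ fixes an $\F_q$-rational point $P_n\in\cX_n$, no non-trivial element of $S_n$ fixes another point, and $\cX_n/S_n$ has $p$-rank zero.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[\rm(i)] All the curves $\cX_n$ have $p$-rank zero if and only if $(*)$ holds.
\item[\rm(ii)] If $(*)$ does not hold, then either $\gamma(\cX_n)\to\infty$, or $\cX_n$ is anomalous for all large $n$.
\item[\rm(iii)] If $(*)$ does not hold and the tower is optimal, then $\gamma(\cX_n)\to\infty$.
\end{itemize}
\end{theorem}

Under $(*)$, the curve $\cX_n/S_n$ is a cyclic cover of $\cX_0$ of degree dividing $q-1$, and it does not depend on $n$ for large $n$. Hence no tamely ramified Galois tower consists of curves of $p$-rank zero, let alone of supersingular curves. Also, in any Galois tower, one curve of $p$-rank at least $2$ forces the $p$-ranks to tend to infinity.

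\begin{remark}
Theorem \ref{main} answers the above question completely for $p$-rank zero and for optimal towers. For arbitrary towers of bounded $p$-rank it leaves one case undecided: we can neither construct nor exclude a Galois tower of anomalous curves. The hypothesis that the covers be Galois over $\F_q$, and not only over its algebraic closure, cannot be dropped; see Section \ref{exkummer}.
\end{remark}

Theorem \ref{main} rests on a bound for a single cover, in which the branch locus plays no role.

\begin{theorem}\label{bound}
Let $\cX$ be a non-anomalous curve over $\F_q$ of $p$-rank $\gamma$. Let $G$ be a group of automorphisms of $\cX$ defined over $\F_q$, and let $S$ be a Sylow $p$-subgroup of $G$. Then
\begin{equation}\label{eqbound}
|G|\le\bigl(k\,p^{\gamma^2}|S|\bigr)^{2^{k-1}},\qquad\text{where}\quad k=\bigl(\gen(\cX/G)+1\bigr)\,q^{2\gamma+2}.
\end{equation}
\end{theorem}

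The growth of the $p$-rank guaranteed by \eqref{eqbound} is very slow. For two important classes of towers we obtain polynomial growth.

\begin{theorem}\label{growth}
Let $(\cX_n)$ be a Galois tower over $\F_q$ such that $p\nmid|G_n|$ for every $n$.
\begin{itemize}
\item[\rm(i)] If the groups $G_n$ are abelian and $\cX_0$ is not anomalous, then there is $c>0$ such that $\gamma(\cX_n)\ge c\,|G_n|$ for all large $n$.
\item[\rm(ii)] If the tower is optimal, or if $p\nmid|\cX_n(\F_q)|$ for all large $n$, then there is $c>0$ such that $\gamma(\cX_n)\ge c\sqrt{|G_n|}$ for all large $n$.
\end{itemize}
\end{theorem}

The proofs combine three classical tools. The first is Manin's congruence \cite{Ma} for the zeta function modulo $p$. The second is the device, familiar from Bombieri's proof of the Riemann hypothesis for curves \cite{Bom}, of counting the points on all twists of a Galois cover. The third is Landau's bound \cite{La} on the order of a group with few conjugacy classes. The main observation is that every automorphism of order prime to $p$ which acts trivially on the $p$-torsion points of the Jacobian of a non-anomalous curve is a Frobenius element at a point of bounded degree of the quotient curve.

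\section{Background and basic results}\label{back}

Our notation is standard; see \cite{HKT}. The algebraic closure of $\F_q$ is denoted by $\K$, and a point of a curve is a point over $\K$. For a curve $\cX$ over $\F_q$, we write $\Phi$ for its $q$-Frobenius morphism, $L_\cX(T)$ for the numerator of its zeta function, and $h(\cX)=L_\cX(1)$ for its class number. The points of order dividing $p$ in the Jacobian of $\cX$ form an $\F_p$-vector space $V(\cX)$, whose dimension is the $p$-rank $\gamma(\cX)$.

The group $\aut_{\F_q}(\cX)$ of automorphisms defined over $\F_q$ is finite, and its elements commute with $\Phi$. Both this group and $\Phi$ act bijectively on the points of $\cX$ and on $V(\cX)$. An element of a finite group is \emph{$p$-regular} if its order is prime to $p$. For a positive integer $M$, the largest power of $p$ dividing $M$ is denoted by $M_p$.

Let $G\le\aut_{\F_q}(\cX)$ and $P\in\cX$. The stabilizer $G_P$ acts on the tangent line at $P$ through a character $\xi_P\colon G_P\to\K^*$. The kernel $S_P$ of $\xi_P$ is the unique Sylow $p$-subgroup of $G_P$, so that $G_P/S_P$ is cyclic; see \cite[Theorem 11.49]{HKT}. Transport of structure gives
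\begin{equation}\label{eqxi}
G_{\Phi(P)}=G_P,\qquad \xi_{\Phi(P)}(c)=\xi_P(c)^q,\qquad \xi_{\sigma(P)}(\sigma c\sigma^{-1})=\xi_P(c)
\end{equation}
for $c\in G_P$ and $\sigma\in G$. In particular,
\begin{equation}\label{eqtame}
[G_P:S_P]\ \text{ divides }\ q^M-1\qquad\text{whenever } P\in\cX(\F_{q^M}).
\end{equation}

\begin{result}[Deuring--Shafarevich; {\cite[Theorem 11.62]{HKT}}]\label{ds}
Let $S$ be a finite $p$-group of automorphisms of $\cX$, and let $\ell_1,\dots,\ell_r$ be the sizes of its orbits of size less than $|S|$. Then
\[
\gamma(\cX)-1=|S|\bigl(\gamma(\cX/S)-1\bigr)+\sum_{i=1}^r(|S|-\ell_i).
\]
\end{result}

\begin{result}[Nakajima \cite{Na}]\label{nak}
If $\gamma(\cX)\ge2$, then every $p$-group of automorphisms of $\cX$ has order at most $4(\gamma(\cX)-1)$.
\end{result}

\begin{result}[Manin \cite{Ma}]\label{manin}
The reduction of $L_\cX(T)$ modulo $p$ equals $\det(1-T\Phi\mid V(\cX))$. In particular, it has degree $\gamma(\cX)$.
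\end{result}

The following facts are classical. The second comes from Artin--Schreier theory and the Burnside basis theorem, and the third from class field theory.

\begin{result}\label{covers}
Let $\cX\to\cY$ be a finite separable morphism of curves over $\F_q$.
\begin{itemize}
\item[\rm(i)] $L_\cY(T)$ divides $L_\cX(T)$ in $\mathbb Z[T]$. Hence $\gamma(\cY)\le\gamma(\cX)$.
\item[\rm(ii)] If the cover is unramified and Galois with a $p$-group $S$, then $S$ can be generated by $\gamma(\cY)$ elements.
\item[\rm(iii)] If $\F_q(\cX)|\F_q(\cY)$ is unramified and abelian, then its degree divides $h(\cY)$.
\end{itemize}
\end{result}

\begin{result}[Tsfasman \cite{Ts}]\label{tsf}
Let $(\cX_n)$ be a sequence of curves over $\F_q$ with $\gen(\cX_n)\to\infty$. Suppose that, for every $m$, the number of places of degree $m$ of $\cX_n$ divided by $\gen(\cX_n)$ has a limit $\beta_m$. Then
\[
\sum_{m\ge1}\frac{m\beta_m}{q^{m/2}-1}\le1 .
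\]
\end{result}

Every sequence of curves with genus tending to infinity has a subsequence for which these limits exist. In an optimal tower the first term of the sum is already $1$, whence
\begin{equation}\label{eqopt}
|\cX_n(\F_{q^M})|\,/\,|\cX_n(\F_q)|\longrightarrow1\qquad\text{for every } M\ge1.
\end{equation}

\begin{result}[Frobenius; {\cite[Section 9.1]{Ha}}]\label{frob}
The number of $p$-regular elements in a finite group $H$ is a multiple of $|H|/|H|_p$.
\end{result}

\section{General results on twisted Frobenius morphisms}\label{twist}

In this section $\cX$ is a curve over $\F_q$ of $p$-rank $\gamma$, $G$ is a subgroup of $\aut_{\F_q}(\cX)$, and $\cY=\cX/G$. For $\psi=\sigma\Phi^M$ with $\sigma\in G$ and $M\ge1$, let $N(\psi)$ be the number of points of $\cX$ fixed by $\psi$.

Let $W$ be the ring of Witt vectors of $\K$, and let $[\lambda]\in W$ be the Teichm\"uller representative of $\lambda\in\K$. If $\lambda_1,\dots,\lambda_\gamma\in\K^*$ are the eigenvalues of $\psi$ on $V(\cX)$, counted with multiplicity, we put
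\[
\theta(\psi)=[\lambda_1]+\dots+[\lambda_\gamma].
\]
All congruences involving $\theta$ are in $W$.

\begin{lemma}\label{cong}
Let $\sigma\in G$ be $p$-regular. Then, for every $M\ge1$,
\[
N(\sigma\Phi^M)\equiv1-\theta(\sigma\Phi^M)\pmod{pM_p}.
\]
\end{lemma}

\begin{proof}
Write $M=mM_p$. As $\sigma$ is $p$-regular, $\sigma=\tau^{M_p}$ for some $\tau\in\langle\sigma\rangle$. Put $\psi=\tau\Phi^m$, so that $\psi^{M_p}=\sigma\Phi^M$. The twist of $\cX$ by $\tau$ over $\F_{q^m}$ is a curve which is isomorphic to $\cX$ over $\K$ and whose Frobenius morphism corresponds to $\psi$. Its zeta function is
\[
Z(T)=\exp\sum_{r\ge1}N(\psi^r)\frac{T^r}{r}.
\]
Let $B(T)=\prod_i(1-[\lambda_i]T)$, where the $\lambda_i$ are the eigenvalues of $\psi$ on $V(\cX)$. Result \ref{manin}, applied to the twist, shows that
\[
(1-T)Z(T)/B(T)=1+pU(T)\qquad\text{with } U(T)\in T\,W[[T]].
\]
Since $p^j/j\in pW$ for every $j\ge1$, all coefficients of $\log(1+pU(T))$ lie in $pW$. The coefficient of $T^r$ in the logarithm of the left-hand side is $\bigl(N(\psi^r)-1+\theta(\psi^r)\bigr)/r$. The claim is the case $r=M_p$.
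\end{proof}

\begin{lemma}\label{choice}
If $\cX$ is not anomalous, there is an integer $M$ with $1\le M\le\gamma+1$ such that
\[
1-\theta(\Phi^M)\not\equiv0\pmod{pM_p}.
\]
\end{lemma}

\begin{proof}
For $\alpha\in\K^*$, let $e_\alpha$ be the multiplicity of $\alpha$ as an eigenvalue of $\Phi$ on $V(\cX)$. Put $n_1=1-e_1$, and $n_\alpha=-e_\alpha$ for $\alpha\neq1$. Let $A=\{\alpha\mid n_\alpha\ne0\}$. Then, for every $M$,
\[
1-\theta(\Phi^M)=\sum_{\alpha\in A}n_\alpha[\alpha]^M,\qquad\text{and}\qquad\sum_{\alpha\in A}|n_\alpha|\le\gamma+1 .
\]
If $A$ were empty, then $\gamma=1$ and $\Phi$ would fix $V(\cX)$ pointwise. The Jacobian would have a rational point of order $p$, and $\cX$ would be anomalous. So $A$ is not empty.

Let $p^a$ be the largest power of $p$ dividing all the $n_\alpha$. Then $p^a|A|\le\gamma+1$. The elements $\alpha^{p^a}$, $\alpha\in A$, are distinct and non-zero, and some $n_\alpha/p^a$ is prime to $p$. By the Vandermonde determinant, there is $m$ with $1\le m\le|A|$ such that
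\[
\sum_{\alpha\in A}\frac{n_\alpha}{p^a}\,\alpha^{p^am}\neq0\quad\text{in }\K .
\]
Put $M=p^am\le\gamma+1$. Then $1-\theta(\Phi^M)$ is $p^a$ times a unit of $W$, while $p^{a+1}$ divides $pM_p$.
\end{proof}

\begin{lemma}\label{classes}
Let $Q=q^M$ with $M\ge1$.
\begin{itemize}
\item[\rm(i)] $\sum_{\sigma\in G}N(\sigma\Phi^M)=|G|\cdot|\cY(\F_Q)|$.
\item[\rm(ii)] The $p$-regular elements $\sigma\in G$ with $N(\sigma\Phi^M)>0$ form fewer than $(\gen(\cY)+1)Q^2$ conjugacy classes of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
For $P\in\cX$, let $\Sigma_P=\{\sigma\in G\mid\sigma\Phi^M(P)=P\}$. This set is non-empty precisely when $P$ lies over a point of $\cY(\F_Q)$, and then it is a coset $G_P\sigma_0$. The fibre through $P$ has $|G|/|G_P|$ points, which proves (i).

We have $\Sigma_{\tau(P)}=\tau\Sigma_P\tau^{-1}$ for $\tau\in G$. To count conjugacy classes, it therefore suffices to take one point $P$ over each point of $\cY(\F_Q)$. Since $\sigma_0$ takes $\Phi^M(P)$ to $P$, it follows from \eqref{eqxi} that $\sigma_0$ normalizes $G_P$, and that
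\[
\xi_P(\sigma_0c\sigma_0^{-1})=\xi_P(c)^Q\qquad\text{for } c\in G_P .
\]
Let $D=G_P\langle\sigma_0\rangle$. Then $S_P$ is normal in $D$, and the image $\bar\sigma_0$ of $\sigma_0$ in $D/S_P$ acts on the cyclic group $C=G_P/S_P$ by $c\mapsto c^Q$. Hence
\[
c^{-1}(x\bar\sigma_0)c=x\,c^{Q-1}\bar\sigma_0\qquad\text{for } c,x\in C .
\]
So the coset $C\bar\sigma_0$ meets at most $[C:C^{Q-1}]\le Q-1$ conjugacy classes of $D/S_P$.

Let $\sigma,\sigma'\in D$ be $p$-regular elements with the same image in $D/S_P$. Then $\langle\sigma\rangle$ and $\langle\sigma'\rangle$ are complements to $S_P$ in $S_P\langle\sigma\rangle$. By the Schur--Zassenhaus theorem, $s\sigma s^{-1}\in\langle\sigma'\rangle$ for some $s\in S_P$. As $\langle\sigma'\rangle$ embeds in $D/S_P$, this gives $s\sigma s^{-1}=\sigma'$. Thus the $p$-regular elements of $\Sigma_P$ lie in at most $Q-1$ conjugacy classes of $G$.

The total number of classes is at most $(Q-1)|\cY(\F_Q)|$. By the Hasse--Weil bound,
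\[
|\cY(\F_Q)|\le Q+1+2\gen(\cY)\sqrt Q\le(\gen(\cY)+1)(Q+1),
\]
and (ii) follows.
\end{proof}

\section{Groups of arbitrary order}\label{arbitrary}

We keep the notation of Section \ref{twist}, and we denote by $H$ the kernel of the action of $G$ on $V(\cX)$.

\begin{proposition}\label{kernel}
If $\cX$ is not anomalous, then the $p$-regular elements of $H$ form at most $k=(\gen(\cY)+1)q^{2\gamma+2}$ conjugacy classes of $G$.
\end{proposition}

\begin{proof}
Take $M\le\gamma+1$ as in Lemma \ref{choice}, and let $\sigma\in H$ be $p$-regular. Then $\sigma\Phi^M$ and $\Phi^M$ induce the same map on $V(\cX)$. Lemma \ref{cong} yields
\[
N(\sigma\Phi^M)\equiv1-\theta(\Phi^M)\not\equiv0\pmod{pM_p}.
\]
In particular $N(\sigma\Phi^M)>0$, and Lemma \ref{classes}(ii) applies.
\end{proof}

The next lemma is Landau's argument \cite{La}.

\begin{lemma}\label{landau}
Let $j$, $b$ and $c_1\le\dots\le c_t$ be positive integers such that $1/c_1+\dots+1/c_t=j/b$. Then $c_t\le(tb)^{2^{t-1}}$.
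\end{lemma}

\begin{proof}
For $1\le i\le t$, the number
\[
\frac1{c_i}+\dots+\frac1{c_t}=\frac jb-\frac1{c_1}-\dots-\frac1{c_{i-1}}
\]
is positive, is at most $t/c_i$, and has denominator dividing $bc_1\cdots c_{i-1}$. Hence $c_i\le tb\,c_1\cdots c_{i-1}$. By induction, $c_i\le(tb)^{2^{i-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $c_1\le\dots\le c_t$ be the orders of the centralizers in $G$ of representatives of the $G$-classes of $p$-regular elements of $H$. The class of the identity gives $c_t=|G|$, and $t\le k$ by Proposition \ref{kernel}. By Result \ref{frob}, there is a positive integer $j$ such that
\[
\sum_{i=1}^t\frac{|G|}{c_i}=j\,\frac{|H|}{|H|_p}.
\]
Thus $\sum_i1/c_i=j/b$ with $b=[G:H]\cdot|H|_p$. As $G/H$ embeds in $\mathrm{GL}(\gamma,p)$, we have $b\le p^{\gamma^2}|S|$. Now \eqref{eqbound} follows from Lemma \ref{landau}.
\end{proof}

The following consequence applies to arbitrary sequences of curves. It shows that, over a fixed finite field, curves of a fixed $p$-rank $\gamma\ge2$ cannot have a number of rational automorphisms proportional to their genus.

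\begin{corollary}\label{sublinear}
For every $q$ and every $\gamma\ge2$ there is a constant $C$ with the following property. If $\cX$ is a curve over $\F_q$ of $p$-rank $\gamma$, and $G\le\aut_{\F_q}(\cX)$ has order at least $3$, then
\[
|G|\log\log|G|\le C\,\gen(\cX).
\]
\end{corollary}

\begin{proof}
By Result \ref{nak} and Theorem \ref{bound}, $\log\log|G|\le C_1(\gen(\cY)+1)$, where $C_1$ depends only on $q$ and $\gamma$. If $\gen(\cY)\le1$, this bounds $|G|$. Otherwise the Hurwitz genus formula gives
\[
\gen(\cX)-1\ge|G|(\gen(\cY)-1)\ge\tfrac13|G|(\gen(\cY)+1).\qedhere
\]
\end{proof}

\section{Groups of order prime to $p$}\label{primetop}

In this section all groups have order prime to $p$. The representations of such a group $G$ over $\K$ are semisimple, and their Brauer characters take values in $W$. The irreducible ones are the ordinary irreducible characters of $G$. They satisfy the usual orthogonality relations, and their degrees are prime to $p$.

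\begin{lemma}\label{occurs}
Let $G\le\aut_{\F_q}(\cX)$ have order prime to $p$, and let $\chi$ be a non-trivial irreducible character of $G$. Assume that, for some $M\ge1$,
\begin{equation}\label{eqfourier}
\sum_{\sigma\in G}N(\sigma\Phi^M)\,\chi(\sigma^{-1})\not\equiv0\pmod{pM_p}.
\end{equation}
Then $\chi$ occurs in $V(\cX)\otimes\K$.
\end{lemma}

\begin{proof}
The generalized eigenspaces of $\Phi$ in $V(\cX)\otimes\K$ are $G$-invariant. Let $\theta_\alpha$ be the Brauer character of $G$ on the one with eigenvalue $\alpha$. Then $\theta(\sigma\Phi^M)=\sum_\alpha[\alpha]^M\theta_\alpha(\sigma)$. If $\chi$ occurs in none of the $\theta_\alpha$, then $\chi$ is orthogonal to the function $\sigma\mapsto1-\theta(\sigma\Phi^M)$. By Lemma \ref{cong}, this contradicts \eqref{eqfourier}.
\end{proof}

The last step in the following proof is the uncertainty principle for finite abelian groups; compare \cite{DoS}.

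\begin{proposition}\label{abelian}
Let $G\le\aut_{\F_q}(\cX)$ be abelian of order prime to $p$, and assume that $\cY=\cX/G$ is not anomalous. Then
\[
|G|\le(\gen(\cY)+1)\,q^{2\gamma(\cY)+2}\,(\gamma(\cX)+1).
\]
\end{proposition}

\begin{proof}
Lemmas \ref{cong} and \ref{choice}, applied to $\cY$, provide $M\le\gamma(\cY)+1$ such that $pM_p$ does not divide $|\cY(\F_{q^M})|$. Let $p^e$ be the largest power of $p$ which divides all the numbers $N(\sigma\Phi^M)$, $\sigma\in G$. By Lemma \ref{classes}(i), $p^e\le M_p$. Define $f\colon G\to\K$ by
\[
f(\sigma)=p^{-e}N(\sigma\Phi^M)\bmod p .
\]
This function is not zero. By Lemma \ref{classes}(ii), its support has at most $k_0=(\gen(\cY)+1)q^{2\gamma(\cY)+2}$ elements.

Write $f$ as a linear combination of characters $G\to\K^*$, and let $r$ be the number of characters with non-zero coefficient. For the Teichm\"uller lift $\chi$ of such a character, the sum in \eqref{eqfourier} is $p^e$ times a unit. By Lemma \ref{occurs}, $\chi$ is trivial or occurs in $V(\cX)\otimes\K$. Hence $r\le\gamma(\cX)+1$.

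The translates of $f$ span a space of dimension at most $r$. Choose a basis of this space consisting of translates. No element of $G$ is a zero of all the translates, so the supports of the basis functions cover $G$. Therefore $|G|\le k_0r$.
\end{proof}

\begin{lemma}\label{split}
Let $(\cX_n)$ be a Galois tower with $p\nmid|G_n|$ for all $n$, and let $M\ge1$. There is $n_0$ such that, for every $n\ge n_0$, all points of $\cX_n$ lying over $\cX_{n_0}(\F_{q^M})$ are $\F_{q^M}$-rational and unramified over $\cX_{n_0}$. In particular, $|\cX_n(\F_{q^M})|/|G_n|$ has a constant value $\nu_M$ for $n\ge n_0$.
\end{lemma}

\begin{proof}
Let $R\in\cX_0(\F_{q^M})$. The group $G_n$ is transitive on the points of $\cX_n$ over $R$ and commutes with $\Phi$. So either all or none of these points are $\F_{q^M}$-rational. If none is, the same holds at every higher level. If they are rational at every level, then by \eqref{eqtame} their ramification index over $R$ divides $q^M-1$. As this index does not decrease with $n$, it is eventually constant. Since $\cX_0(\F_{q^M})$ is finite, one can choose $n_0$ for all $R$ at once.
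\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Claim (i) follows from Proposition \ref{abelian} with $\cY=\cX_0$.

For (ii), we first find $M$ such that
\begin{equation}\label{eqM}
|\cX_n(\F_{q^M})|\not\equiv0\pmod{pM_p}\qquad\text{for all large } n .
\end{equation}
If $p\nmid|\cX_n(\F_q)|$ for large $n$, take $M=1$. If the tower is optimal, then $\nu_1>0$, and \eqref{eqopt} gives $\nu_M=\nu_1$ for every $M$. For each $M$ and all large $n$, the $p$-adic valuation of $|\cX_n(\F_{q^M})|=\nu_1|G_n|$ is therefore that of the rational number $\nu_1$. So \eqref{eqM} holds when $M$ is a sufficiently large power of $p$.

Take $n_0$ as in Lemma \ref{split} for this $M$. Let $n$ be large, and put $U=\gal(\cX_n|\cX_{n_0})$. A fixed point of $\sigma\Phi^M$ with $\sigma\in U$ lies over $\cX_{n_0}(\F_{q^M})$. By the choice of $n_0$, it is fixed by $\Phi^M$ and has trivial stabilizer in $U$, so that $\sigma=1$. Hence, for every irreducible character $\chi$ of $U$,
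\[
\sum_{\sigma\in U}N(\sigma\Phi^M)\chi(\sigma^{-1})=\chi(1)\,|\cX_n(\F_{q^M})|\not\equiv0\pmod{pM_p}.
\]
By Lemma \ref{occurs}, every non-trivial irreducible character of $U$ occurs in $V(\cX_n)\otimes\K$. Consequently
\[
\gamma(\cX_n)+1\ge\sum_\chi\chi(1)\ge\Bigl(\sum_\chi\chi(1)^2\Bigr)^{1/2}=\sqrt{|G_n|/|G_{n_0}|}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to control the Sylow $p$-subgroups. Throughout the section, $(\cX_n)$ is a Galois tower over $\F_q$.

\begin{lemma}\label{sylowzero}
If $\gamma(\cX_n)=0$ for all $n$ and $|S_n|\to\infty$, then $(*)$ holds.
\end{lemma}

\begin{proof}
We use the well-known fact that a non-trivial finite $p$-group $S$ acting on a curve of $p$-rank zero has exactly one short orbit, and that this orbit is a single point. Indeed, the quotient curve has $p$-rank zero, so Result \ref{ds} reads $\sum_i(|S|-\ell_i)=|S|-1$, and each summand is at least $|S|/2$.

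Fix $n$, and choose $m>n$ such that $p$ divides the order of $U=\gal(\cX_m|\cX_n)$. Let $\Delta$ be the set of points of $\cX_m$ whose stabilizer in $U$ has order divisible by $p$. By the above fact, $\Delta$ consists of the fixed points of the Sylow $p$-subgroups of $U$. These subgroups are conjugate, so $\Delta$ is a single $U$-orbit. It is thus the fibre over one point $P_n\in\cX_n$.

Since $U$ is normal in $G_m$ and commutes with $\Phi$, the set $\Delta$ is preserved by $G_m$ and by $\Phi$. Hence $P_n$ is $\F_q$-rational and fixed by $G_n$. The above fact, applied to $S_n$, shows that no non-trivial element of $S_n$ fixes another point. Finally, $\gamma(\cX_n/S_n)=0$ by Result \ref{covers}(i).
\end{proof}

\begin{lemma}\label{sylowpos}
If $\gamma(\cX_n)$ is eventually equal to a constant $\gamma\ge1$, then $|S_n|$ is bounded.
\end{lemma}

\begin{proof}
For $\gamma\ge2$ this is Result \ref{nak}. Suppose that $\gamma(\cX_n)=1$ for all $n\ge n_0$. Let $S$ be a Sylow $p$-subgroup of $\gal(\cX_n|\cX_{n_0})$, and put $\cZ=\cX_n/S$. Then $\gamma(\cZ)=1$ by Result \ref{covers}(i). By Result \ref{ds}, the cover $\cX_n\to\cZ$ is unramified. So $S$ is cyclic by Result \ref{covers}(ii), and $|S|$ divides $h(\cZ)$ by Result \ref{covers}(iii).

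Write $L_\cZ(T)=L_{\cX_{n_0}}(T)E(T)$ with $E(T)\in\mathbb Z[T]$ and $E(0)=1$. Both $L$-polynomials have degree $1$ modulo $p$, by Result \ref{manin}. Hence $E(T)\equiv1\pmod p$, and the integers $h(\cZ)$ and $h(\cX_{n_0})$ have the same $p$-part. Therefore $|S_n|=|S|\cdot|S_{n_0}|\le h(\cX_{n_0})\,|S_{n_0}|$.
\end{proof}

We can now prove the three claims of Theorem \ref{main}.

(i) If $(*)$ holds, then $\gamma(\cX_n)=0$ by Result \ref{ds}. Conversely, let $\gamma(\cX_n)=0$ for all $n$, and apply Theorem \ref{bound} to $G_n$. The number $k=(\gen(\cX_0)+1)q^2$ does not depend on $n$, while $|G_n|\to\infty$. Hence $|S_n|\to\infty$, and $(*)$ follows from Lemma \ref{sylowzero}.

(ii) The sequence $\gamma(\cX_n)$ is non-decreasing. Suppose that it is bounded, with eventual value $\gamma$, and that $(*)$ does not hold. Then $\gamma\ge1$ by (i), and $|S_n|$ is bounded by Lemma \ref{sylowpos}. So the right-hand side of \eqref{eqbound} for $G_n$ is bounded independently of $n$. As $|G_n|\to\infty$, Theorem \ref{bound} shows that $\cX_n$ is anomalous for all large $n$.

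(iii) Suppose that the tower is optimal, that $(*)$ does not hold, and that $\gamma(\cX_n)$ is bounded. As in (ii), $|S_n|$ is bounded, and hence constant for $n\ge n_1$, say. Then $(\cX_n)_{n\ge n_1}$ is an optimal Galois tower over $\cX_{n_1}$ whose groups have order prime to $p$. Theorem \ref{growth}(ii) gives $\gamma(\cX_n)\to\infty$, a contradiction. \qed

\section{Examples and necessity of the hypotheses}

\subsection{Example}
Condition $(*)$ can be satisfied. Let $\cX_n$ be the curve with function field $\F_q(x,y_1,\dots,y_n)$, where
\[
y_i^p-y_i=x^{p^i+1},\qquad 1\le i\le n .
\]
Every non-zero $\F_p$-linear combination of the right-hand sides has degree prime to $p$. So $\cX_n$ is a Galois cover of the $x$-line with group $(\mathbb Z/p\mathbb Z)^n$, totally ramified at infinity and unramified elsewhere. Thus $(*)$ holds, and $\gamma(\cX_n)=0$. This also shows that the factor $|S|$ cannot be removed from \eqref{eqbound} when $\gamma=0$.

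\subsection{Example}\label{exkummer}
The automorphisms must be defined over a fixed finite field. Let $\ell\ne p$ be a prime, and let $\cX_n$ be a non-singular model of $y^p-y=x^{\ell^n}$. The maps $(x,y)\mapsto(x^\ell,y)$ are defined over $\F_p$. Over $\K$, the cover $\cX_n\to\cX_0$ is tame and cyclic of degree $\ell^n$. Nevertheless $\gamma(\cX_n)=0$ for every $n$, by Result \ref{ds}.

In the same way, the curves $y^p-y=x^m+x^{-m}$ considered in \cite{GKT} give, for $m=\ell^n$, a geometrically cyclic tame tower of constant $p$-rank $p-1$. In both cases the Galois groups are defined only over fields containing the $\ell^n$-th roots of unity. In particular, the bound in Theorem \ref{bound} has to depend on $q$.

\subsection{Example}
When $\cX/G$ is rational, Proposition \ref{abelian} reads
\[
|G|\le q^2(\gamma(\cX)+1).
\]
This applies, for instance, to the Carlitz cyclotomic function fields with square-free modulus, whose $p$-rank therefore grows at least linearly with their degree. The factor $q^2$ cannot be replaced by $q$. For $q=r^2$, the Hermitian curve $x^{r+1}+y^{r+1}+1=0$ has $p$-rank zero. Its diagonal automorphisms are defined over $\F_q$, and they form an abelian group of order $(r+1)^2>q$ with rational quotient.

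\subsection{Example}
Let $\ell\ne p$ be an odd prime. By Ihara's work \cite{Ih}, the modular curves $X(\ell^n)$, $n\ge1$, have models over $\F_{p^2}$ on which all supersingular points are rational, and these models form an optimal Galois tower. Its degrees over $X(\ell)$ are powers of $\ell$, and they have the same order of magnitude as the genera. Theorem \ref{growth}(ii) shows that, in characteristic $p$,
\[
\gamma(X(\ell^n))\ge c\sqrt{\gen(X(\ell^n))}
\]
for all large $n$, with a constant $c>0$ depending only on $p$ and $\ell$.

\end{document}
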